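# Identification of systems with delayed feedback: the minimal number of embedding windows

Claude

*Autonomous unpublished manuscript*

## Abstract

Systems with delayed feedback can be modelled from a few windows of a scalar time series, even when their attractors are high-dimensional. We determine how many windows are needed for nonlinear delayed maps with $K$ long, nonresonant delays and $r$ feedback variables, $q\ge1$ of which are not measured. The answer is

$$W=2+r\sum_{i=1}^{K}\binom{(q+1)i-1}{i-1}.$$

For almost every map, $W$ windows of delay-independent length give an exact model on almost every trajectory. With $W-1$ windows this fails on an open set of maps, and with $W-2$ it fails for almost every map. In particular, one hidden feedback loop requires three windows, which disproves the two-window conjecture of Bünner et al. With several delays the number grows exponentially: $3,6,16,51,\dots$ We also show that the restriction to almost every trajectory cannot be removed.

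## I. Introduction

Nonlinear time series analysis rests on the possibility of replacing unobserved variables by past values of an observed one. The embedding theorems [1,2] guarantee this when the number of samples exceeds twice the attractor dimension. For almost sure prediction it is enough to exceed the dimension of the invariant measure [3]. Both bounds become impractical for systems with delayed feedback, whose dimension typically grows in proportion to the delay [4].

Hegger et al. [5] proposed to treat the delayed signal as an input, in the spirit of the embedding theory for driven systems [6,7]. Bünner et al. [8] developed this idea for systems with $d$ components and one feedback loop. They used two windows of samples, one delay apart. From a count of equations and unknowns in the linear case they were led to the following statements about nonlinear maps:

1. Windows of length $2d+1$ suffice if the feedback variable is measured. This was inferred from the theory of driven systems.
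2. Windows of length $4d-1$ should suffice if another variable is measured.
3. With $K$ delays, $K+1$ windows should suffice.
4. With several feedback variables, it should be enough to lengthen the two windows.

Control theory offers related results. Hidden states of delay systems can be eliminated to give local input-output equations [9,10], and there are computable bounds on the number of shifts needed for algebraic elimination [11]. To our knowledge, these works neither determine the minimal number of windows nor decide when the relation obtained is a single-valued prediction rule.

In this paper we solve both problems for delayed maps, with any number of delays and feedback variables. Statements 2 and 4 turn out to be false, and so does statement 3 as soon as a feedback variable is hidden. Statement 1 holds on almost every trajectory, but not on all of them.

The proofs combine known tools. These are polynomial perturbations [2,12], the matching theory of structured equations [13], and the principle that overdetermined systems are generically identifiable [14]. We also use a lattice version of the space-time representation of delay systems [15]. The new step is to reduce the choice of windows to an isoperimetric problem, which Macaulay's theorem [16] solves.

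The results are stated in Sec. II. In Sec. III we set up the count of equations and unknowns, and in Sec. IV we transfer it to a lattice. The reconstruction is carried out in Sec. V. Sections VI and VII treat the two ways in which it fails with fewer windows. Open problems are collected in Sec. VIII.

## II. Embedding theory

We consider the delayed map

$$y(n)=F\big(y(n-1),\,u(n-T_1),\dots,u(n-T_K)\big),\tag{1}$$

where $y\in\mathbb R^d$, the feedback variables are $u=(y_1,\dots,y_r)$, the map $F$ is $C^1$, and $2\le T_1<\dots<T_K$. The model of Ref. [8] has $K=r=1$ and $T_1=\tau_0+1$. The state is

$$z(n)=\big(y(n),u(n-1),\dots,u(n-T_K+1)\big),$$

and we write $z(n)=\Phi(z(n-1))$.

One component $x=y_c$ is measured. The number of hidden feedback variables is $q=r$ if $c>r$, and $q=r-1$ otherwise. In both cases $q\le d-1$.

A finite set $O$ of positive lags defines the data vector $v(n)=(x(n-o))_{o\in O}$. We say that $O$ *uses $w$ windows of length $M$* if $O\cup\{0\}$ is covered by $w$ intervals of $M$ consecutive integers. We look for a model $x(n)=f(v(n))$.

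Linear systems with $r=1$ behave as expected in Ref. [8]. In terms of the backward shift, the feedback is a rank-one term in the characteristic matrix. The determinant is therefore affine in the $K$ long shifts, and every component obeys a recursion with $K+1$ windows.

A simple example shows what nonlinearity changes. Let

$$u(n)=\varphi(u(n-T)),\qquad x(n)=\big(u(n-1)-\tfrac13\big)^2,\qquad \varphi(s)=4s(1-s),$$

with the invariant measure under which the $T$ interleaved logistic orbits are independent. Take the windows $1,\dots,m$ and $T,\dots,T+m-1$, with any $m<T$. Only the sample $x(n-T)$ carries information on $x(n)$. It cannot distinguish $s=u(n-T-1)\in(0,\frac23)$ from $\frac23-s$, and these give different values of $x(n)$ except for finitely many $s$. The forecast error is thus positive for every $m<T$. Adding $x(n-2T)$ removes the ambiguity.

To state the general result we need two conventions.

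- A property holds for *almost every $F$* if, for each $C^1$ map $F_0$ and each sufficiently high degree, it holds for $F_0+P$ for Lebesgue-almost every polynomial map $P$ of at most that degree. This is prevalence [12]. Open sets of maps refer to $C^1$ convergence on compact sets. A property that fails on a nonempty open set cannot hold for almost every $F$.
- The delays are *$R$-separated* if $|k\cdot T|>R$ for all $k\in\mathbb Z^K$ with $0<|k|\le R$, where $|k|=\sum|k_j|$. This prevents windows from overlapping. For one delay it means $T_1>R$. For fixed $R$, it holds for all but a vanishing fraction of large delays.

"Almost every initial state" always refers to Lebesgue measure. For $q\ge1$, put

$$\beta=\beta_K=\sum_{i=1}^K\binom{(q+1)i-1}{i-1},\qquad W=r\beta+2.\tag{2}$$

**Theorem 1.** Let $q\ge1$.

(a) If the delays are $dW$-separated, there is a set $O$ using $W$ windows of length $dW$ with the following property. For almost every $F$ there is a Borel map $f$ such that, for almost every initial state, $y(n)=f(v(n))$ for all $n>\max O$.

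Now let $M$ be arbitrary, and let the delays be $(2MW)^2$-separated.

(b) Suppose $O$ uses $W-2$ windows of length $M$. For almost every $F$, there is no function $f$ and no time $n>\max O$ such that $x(n)=f(v(n))$ on a set of initial states of positive measure.

(c) Suppose $O$ uses $W-1$ windows of length $M$, and let $L>\max O$. There is a nonempty open set of maps $F$ for which no function $f$ satisfies $x(L)=f(v(L))$ for almost every initial state.

Part (a) recovers all hidden components, and its model has zero forecast error along almost every trajectory. In parts (b) and (c) the windows may be placed anywhere. Some values of $W$ are listed below.

| | $K=1$ | $K=2$ | $K=3$ | $K=4$ |
|---|---|---|---|---|
| $r=1,\ q=1$ | 3 | 6 | 16 | 51 |
| $r=2,\ q=1$ | 4 | 10 | 30 | 100 |
| $r=2,\ q=2$ | 4 | 14 | 70 | 400 |

For one delay, $W=r+2$. In the setting of statement 2, three windows of length $3d$ suffice, whereas two windows of length $4d-1$ do not. For $r=q=1$, Stirling's formula gives $W\sim\frac23\,4^K/\sqrt{\pi K}$. Taking $M=1$ in (c) shows that the embedding dimension itself must grow exponentially with $K$.

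The exceptional trajectories in (a) are unavoidable, whichever variable is measured.

**Theorem 2.** Let $d\ge2$, $q\ge0$, $T_1>|O|(|O|+1)$ and $L>\max O$. There is a nonempty open set of maps $F$ for which no function $f$ satisfies $x(n)=f(v(n))$ for all $n\ge L$ on every trajectory.

This does not contradict Ref. [7], whose conclusions concern typical input sequences. It is related to the singular inputs of observation theory, where generic observability for all inputs requires more outputs than inputs [17].

## III. Counting equations and unknowns

Fix $L>\max O$ and count time backwards, $Y(\ell)=y(L-\ell)$, $U(\ell)=u(L-\ell)$. For each lag $\ell\in I=\{0,\dots,L-1\}$, Eq. (1) gives a block of $d$ scalar equations, which we call *equation $\ell$*:

$$Y(\ell)=F\big(Y(\ell+1),U(\ell+T_1),\dots,U(\ell+T_K)\big).$$

The *variables* are the components of $Y(\ell)$, $\ell\in I$, and those of the initial state. We use the following notation:

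- $A(\ell)$ is the set of variables in the argument of equation $\ell$.
- $N(V)$ is the set of variables occurring on either side of the equations in $V\subset I$.
- $\Omega$ is the set of measured variables $Y_c(o)$, $o\in O$.

The excess of equations over unknowns is

$$\varepsilon(V)=d|V|-|N(V)\setminus\Omega|.\tag{3}$$

A *maximizer* is a set $V\subset I$ at which $\varepsilon$ is largest. A set $V$ is *closed* if $A(\ell)\subset N(V)\cup\Omega$ implies $\ell\in V$. A maximizer of largest cardinality is closed, since adding such an $\ell$ adds $d$ equations and at most $d$ unknowns.

**Lemma 1.** If $T_1>|O|$, a maximizer consists of at most $|O|$ runs of consecutive lags, each of length at most $|O|$.

*Proof.* Since $\varepsilon(V)\ge\varepsilon(\emptyset)=0$, at most $|O|$ variables of $N(V)$ have lags outside $V$. Hence $(V+1)\setminus V$ and $(V+T_1)\setminus V$ each have at most $|O|$ elements. The first bound limits the number of runs. A run of length $|O|+1$ would meet $|O|+1$ residue classes modulo $T_1$, and each class would contribute an element to the second set. ∎

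We next compute ranks. The Jacobians of $F$ at different lags are treated as independent matrices. They are called *generic* if they avoid the zeros of a suitable nonzero polynomial.

**Lemma 2.** Let $I'\subset I$, and let $E$ be a set of variables. Linearize the equations in $I'$ and keep the columns of the variables outside $E$. The resulting matrix has rank at most

$$d|I'|-\max_{C\subset I'}\big(d|C|-|N(C)\setminus E|\big),$$

with equality for generic Jacobians.

*Proof.* Before columns are deleted, row $(\ell,i)$ has an entry $1$ in the column of $Y_i(\ell)$ and independent entries in the columns $A(\ell)$. The rank is at most the size of a maximum matching of rows to columns through the surviving entries. Conversely, consider the minor selected by such a matching. The product of the independent entries used by the matching cannot cancel, because each remaining row must then use its entry $1$.

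By the deficiency form of Hall's theorem, the number of unmatched rows is the largest amount by which a set of rows outnumbers its adjacent columns. Completing a partly chosen block adds at most one column per added row. The largest amount is therefore attained on whole blocks. ∎

From now on $F=F_0+P$, where the degree allowed for $P$ is at least $2L$. Such polynomials interpolate arbitrary values at $2L$ points, or arbitrary values and first derivatives at $L$ points.

**Lemma 3.**

(i) For each initial state, the numbers $x(0),\dots,x(L)$ are distinct for an open set of $P$ of full measure.

(ii) For each initial state and almost every $P$, the Jacobians along the trajectory are generic.

(iii) For almost every $P$, the map $\Phi$ is a local diffeomorphism almost everywhere.

*Proof.* (i) Suppose that $x(0),\dots,x(n-1)$ are distinct. Then so are the arguments of $F$ at times $1,\dots,n$. A polynomial vanishing at the first $n-1$ arguments can shift $x(n)$ without changing earlier values. Thus $x(n)-x(j)$, $j<n$, has nonzero gradient in $P$, and its zero set is null. Induction gives the claim.

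(ii) On the open set in (i), the same interpolation shows that $P\mapsto(y(1),\dots,y(L))$ is a submersion. Its fibres are affine spaces, on which the $L$ Jacobians are affine functions taking arbitrary values. A nonzero polynomial in the Jacobians vanishes on a null subset of each fibre. Fubini's theorem applies.

(iii) Up to sign, $\det D\Phi$ is the determinant of the derivative of $F$ with respect to $y_{r+1}(n-1),\dots,y_d(n-1)$ and $u(n-T_K)$. At each state this is a nonzero polynomial in the coefficients of $P$. Apply Fubini's theorem again. ∎

By (iii), preimages of null sets under $\Phi$ are null, and images of sets of positive measure have positive measure.

## IV. From time to a lattice

Assign to the site $(t,k)\in\mathbb Z\times\mathbb Z^K$ the lag

$$\pi(t,k)=t+k\cdot T.$$

The equation at $(t,k)$ has as arguments all components at $(t+1,k)$ and the feedback components at the sites $(t,k+e_j)$. A window is a segment in the $t$ direction. We call a set of sites with fixed $t$ a *slice*.

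For a finite set $S\subset\mathbb Z^K$ define

$$\partial S=\{k+e_j:\ k\in S,\ 1\le j\le K\}\setminus S,\qquad g(S)=|S|-q|\partial S|.$$

In one slice, each measured site of $S$ gains one equation, and each boundary site costs at least $q$ unknowns. We must therefore find the smallest sets with positive gain $g$.

**Lemma 4.** Let $q\ge1$.

(i) If $g(S)\ge1$, then $|\partial S|\ge\beta$. Consequently $|S|\ge q\beta+g(S)$.

(ii) There is a set $S_*\subset\{k\in\mathbb N^K:|k|\le qK+1\}$ containing $0,e_1,\dots,e_K$, with $|S_*|=q\beta+2$ and $|\partial S_*|=\beta$.

*Proof.* Macaulay's theorem [16] states that, among all sets of $n$ monomials of a given degree, the lexicographically first $n$ have the fewest multiples in the next degree.

Translate $S$ into $\mathbb N^K$ and identify $k$ with $X_0^{a-|k|}X_1^{k_1}\cdots X_K^{k_K}$, for large $a$. The multiples in degree $a+1$ correspond to $S\cup\partial S$. Hence, for given $|S|$, the boundary is smallest for an initial segment of $\mathbb N^K$. Here points are ordered by increasing $|k|$, then by decreasing $k_1$, then by decreasing $k_2$, and so on.

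This smallest boundary is nondecreasing in $|S|$. Indeed, delete a point $k\in S$ maximizing $2k_1+k_2+\dots+k_K$. Then $k+e_1$ leaves the boundary, and only $k$ can join it.

It remains to prove two claims about initial segments:

- Those with at most $q\beta_K$ points have $g\le0$.
- Those with $q\beta_K+1$ or $q\beta_K+2$ points have $\beta_K$ boundary points and lie in $|k|\le qK+1$.

For $K=1$ the segments are intervals and $\beta_1=1$, so both claims hold. For $K>1$, let $\Sigma=\{k\in\mathbb N^K:|k|\le qK-1\}$. With $\gamma=\binom{(q+1)K-1}{K-1}$, we have $|\partial\Sigma|=\gamma$ and $|\Sigma|=q\gamma$.

Suppose first that $S\subset\Sigma$. Let each $k\in S$ send weight $qK-|k|$ to itself and weight $k_j+1$ to $k+e_j$. Each point sends a total of $(q+1)K$, and no point receives more than $qK$. Hence $(q+1)|S|\le q(|S|+|\partial S|)$, which says $g(S)\le0$.

A longer segment with at most $q\beta_K+2$ points has the form

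$$S=\Sigma\cup\{(qK-|k'|,k'):k'\in S'\},$$

where $S'$ is an initial segment of $\mathbb N^{K-1}$ with at most $q\beta_{K-1}+2$ points. This fits in one layer because, by induction, $|k'|\le q(K-1)+1\le qK$. The set $S\cup\partial S$ consists of $\Sigma$, the layer $|k|=qK$, and a copy of $S'\cup\partial S'$ in the next layer. Thus

$$|S|=q\gamma+|S'|,\qquad|\partial S|=\gamma+|\partial S'|,$$

and both claims follow by induction.

If $g(S)\ge1$, the first claim gives $|S|\ge q\beta+1$. Monotonicity and the second claim then give (i). For (ii), take the segment with $q\beta+2$ points. ∎

We now apply this to arbitrarily placed windows.

**Lemma 5.** Let $q\ge1$, let the delays be $(2MW)^2$-separated, and let $O$ use $w$ windows of length $M$. If $w\le W-1$, some closed maximizer does not contain $0$. If $w\le W-2$, no maximizer contains $0$.

*Proof.* Let $V$ be a maximizer containing $0$. Join two equations of $V$ when they share a variable, and let $V^\circ$ be the component of $0$. Joined lags differ by $\pi(p)$ with $|p|\le2$, and $|V|\le|O|^2$ by Lemma 1. So $V^\circ$ and all its variables come from sites in the ball $|p|\le2|O|^2$.

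Since $|O|\le MW$, separation implies three facts about this ball:

- The map $\pi$ is injective on it.
- Two of its sites in the same slice have lags differing by more than $M$.
- None of its sites with $t\le0$ has a lag in $[1,M]$.

In each case a violation would give $k\ne0$ with both $|k|$ and $|k\cdot T|$ at most $(2MW)^2$. It follows that each slice $t\le0$ of the ball contains at most $w-1$ measured sites. The window containing lag $0$ contributes none, and every other window contributes at most one.

Let $S_t$ be the slices of $V^\circ$. Obtain $V'$ from $V$ by deleting those with $t\le0$. An equation in slice $t$ involves only slices $t$ and $t+1$. Hence, for $t\le0$, the $d$ variables at each site of $S_t$ and the $r$ feedback variables at each site of $\partial S_t$ belong to $N(V)\setminus N(V')$. If $\omega_t$ of these are measured, then

$$\varepsilon(V)-\varepsilon(V')\le\sum_{t\le0}\big(\omega_t-r|\partial S_t|\big).\tag{4}$$

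We have $\omega_t\le|S_t|+(r-q)|\partial S_t|$. A positive term in (4) would therefore imply $g(S_t)\ge1$. Lemma 4 would then give $\omega_t>r\beta=W-2\ge w-1$, which is impossible. So $V'$ is also a maximizer.

If $V$ is closed, so is $V'$. Indeed, each deleted equation has a hidden feedback argument in its own slice, and this variable lies outside $N(V')\cup\Omega$. A closed maximizer of smallest cardinality therefore omits $0$.

Finally, let $w\le W-2$. The site $(0,0)$ belongs to $V^\circ$ but is not measured. So $\omega_0+1$ is at most $|S_0|+(r-q)|\partial S_0|$, and also at most $w\le r\beta$. The same argument gives $\omega_0+1\le r|\partial S_0|$. Then (4) yields $\varepsilon(V')>\varepsilon(V)$, a contradiction. ∎

## V. Reconstruction

Call $V$ *rigid* if $\varepsilon(C)<\varepsilon(V)$ for every proper subset $C\subset V$. The next lemma turns this count into global uniqueness.

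**Lemma 6.** Let $V\subset O$ be rigid. For almost every $F$ and almost every initial state, any other trajectory $Y'$ with the same data coincides with the true trajectory $Y$ on $N(V)$.

*Proof.* Fix the initial state, and restrict $P$ to the open set of Lemma 3(i). Let $C$ be the set of $\ell\in V$ at which $Y$ and $Y'$ have the same argument. Then $Y'=Y$ on $N(C)\cup\Omega$. We must exclude each of the finitely many possibilities $C\ne V$.

Every lag of $V$ is measured, so $F_c$ maps the argument of $Y'$ at $\ell\in V$ to $Y_c(\ell)$. The numbers $Y_c(\ell)$, $\ell\in I$, are distinct. Consequently, the arguments of $Y'$ at lags in $V\setminus C$ differ from one another and from all $L$ arguments of $Y$.

Let $\xi$ collect the values of $Y'$ on $N(V)\setminus(N(C)\cup\Omega)$. Let $G(P,\xi)$ be the residual of the equations in $V\setminus C$, with the remaining variables taken from the true trajectory of $F_0+P$.

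Consider the open set of $(P,\xi)$ on which the arguments are distinct as just described. There we can add to $P$ a polynomial that vanishes at the true arguments and takes arbitrary values at the other ones. This leaves $Y$ unchanged and changes $G$ arbitrarily. So $G$ is a submersion, and its zero set is a $C^1$ manifold of dimension

$$\dim\{P\}+\dim\{\xi\}-d|V\setminus C|=\dim\{P\}-\big(\varepsilon(V)-\varepsilon(C)\big)<\dim\{P\}.$$

Its projection to the space of $P$ is null.

When the initial state also varies, these exceptional sets are projections of locally closed sets, and hence are measurable. Fubini's theorem completes the proof. ∎

*Proof of Theorem 1(a).* Put $m=(d-1)|S_*|+2$. Measure $x$ at the sites $(t,k)\ne(0,0)$ with $0\le t\le m$ and $k\in S_*$. If $x$ is a feedback variable, include $k\in\partial S_*$ as well.

The number of windows is $q\beta+2+(r-q)\beta=W$. Their length is $m+1\le dW$, because $|S_*|\le W$ and $W\ge3$. The values of $k$ in $S_*\cup\partial S_*$ differ by at most $2(qK+2)\le dW$ in norm. Separation therefore makes $\pi$ injective on $\{0,\dots,m\}\times(S_*\cup\partial S_*)$.

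Let $V\subset O$ have slices $V_0=S_*\setminus\{0\}$ and $V_t=S_*$ for $1\le t<m$. Since $\partial V_0=\partial S_*$, we have $g(V_0)=1$, while $g(S_*)=2$. By Lemma 4(i), each $V_t$ has strictly larger gain than any of its proper subsets.

For $C\subset V$ with slices $C_t$, where $C_{-1}=C_m=\emptyset$, counting site by site gives

$$\varepsilon(C)=\sum_{t=0}^m\Big[\,|C_t|-q\,|\partial C_t\setminus C_{t-1}|-(d-1)\,|C_{t-1}\setminus C_t|\,\Big].\tag{5}$$

Because $q\le d-1$, term $t$ is at most $g(C_t)$, with equality if $C_{t-1}\subset C_t$. In particular,

$$\varepsilon(V)=2m-1-(d-1)|S_*|=m+1.$$

Choose $C\subset V$ with the largest excess, and among such sets with the fewest elements. Then $C$ is rigid. If no slice of $C$ were equal to $S_*$, Eq. (5) would give $\varepsilon(C)\le m$. Hence $C_s=S_*$ for some $s\ge1$.

Replace $C_t$ by $V_t$ for all $t<s$. The terms $t>s$ of (5) are unchanged, and the terms $t\le s$ become $g(V_t)$. This would strictly increase the excess unless the slices were already full. So $C_0=V_0$ and $C_1=S_*$.

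Thus $C$ contains $(1,0)$ and every $(0,e_j)$, which means $A(0)\subset N(C)$. By Lemma 6, the data determine the argument of equation $0$, and hence $y(L)$, on a set $Z$ of initial states of full measure. Take $L=\max O+1$ and choose $Z$ to be $\sigma$-compact. The resulting map $f$ on $v(Z)$ has a $\sigma$-compact graph, so it is Borel. Extend it by zero. By Lemma 3(iii), almost every trajectory stays in $Z$ at all times. ∎

For example, with two delays and $r=q=1$ the six windows lie at the lags $0$, $T_1$, $T_2$, $2T_1$, $T_1+T_2$ and $2T_2$.

The remaining case $q=0$, in which the only feedback variable is measured, is simpler. Measure the lags $1,\dots,d+1$ and $T_j,\dots,T_j+d$. A subset of $V=\{1,\dots,d\}$ with $b$ runs has excess equal to its size minus $(d-1)b$. So $V$ is rigid, and $A(0)\subset N(V)\cup\Omega$. Lemma 6 shows that $K+1$ windows suffice on almost every trajectory. This is the case in which statements 1 and 3 survive.

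## VI. Local ambiguities

With at most $W-2$ windows, the data leave a continuum of possible predictions.

*Proof of Theorem 1(b).* Take $L=\max O+1$. Let $J$ be the matrix of Lemma 2 for $I'=I$ and $E=\Omega$. Let $J^+$ be the matrix for $E=\Omega\cup\{Y_c(0)\}$.

Declaring $Y_c(0)$ known raises $\varepsilon(V)$ by one if $0\in V$, and leaves it unchanged otherwise. By Lemma 5, the maximal excess does not change. Thus $J$ and $J^+$ have the same generic rank. Since $J^+$ has one column fewer, its kernel is smaller by one dimension.

These kernels correspond to those of the differentials of $z(0)\mapsto v(L)$ and $z(0)\mapsto(v(L),x(L))$. By Lemma 3(ii), for almost every $F$ both matrices have their generic rank on an open set of initial states of full measure.

Near each such state, the constant rank theorem provides coordinates in which $x(L)$ is one coordinate and $v(L)$ does not depend on that coordinate. By Fubini's theorem, any set of positive measure contains two points with equal $v(L)$ and different $x(L)$. Lemma 3(iii) extends the conclusion to every later time. ∎

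## VII. Global ambiguities

With $W-1$ windows the count can be exactly balanced. As in the example of Sec. II, the data may then admit several isolated predictions. We construct this situation in a way that survives perturbations.

*Proof of Theorem 1(c).* By Lemma 5 there is a closed maximizer $V$ with $0\notin V$. Put $E=N(V)\cup\Omega$, and note that $Y_c(0)\notin E$.

Assign pairwise distinct real numbers to all variables, and call this assignment $Y$. Let $Y'$ agree with $Y$ on $E$ and take new, pairwise distinct values elsewhere.

For $\ell\in V$, the two assignments have the same argument and the same left-hand side. For $\ell\notin V$ their arguments differ, because $V$ is closed. Arguments at different lags always differ. We can therefore interpolate a polynomial $F$ for which both $Y$ and $Y'$ are trajectories, with generic Jacobians along each. Let $z$ and $z'$ be their initial states.

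Let $E_0$ be $E$ without the left-hand variables of the equations in $V$. These equations determine all values on $E$ from those on $E_0$, recursively from the largest lag. Let $\rho$ map an initial state to its values on $E_0$. Then $\rho$ determines the data, and $\rho(z)=\rho(z')$.

We claim that $\rho$ is a submersion at $z$ and at $z'$. For every $C\subset I\setminus V$, maximality of $V$ gives

$$d|C|-|N(C)\setminus E|=\varepsilon(V\cup C)-\varepsilon(V)\le0.$$

By Lemma 2, the linearized equations in $I\setminus V$ have full row rank in the variables outside $E$. Any variation on $E_0$ can thus be extended, first to $E$ and then to a solution of all the linearized equations. This proves the claim.

Choose small balls around $z$ and $z'$ on which $\rho$ is a submersion and on which the ranges of $x(L)$ are a positive distance apart. Their images under $\rho$ overlap in an open set. By the implicit function theorem, all of this persists for $C^1$-close maps $F$.

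A submersion sends a subset of full measure of a ball onto a subset of full measure of its image. Hence every set of initial states of full measure contains one point from each ball with the same value of $\rho$. These two points have the same data and different $x(L)$. ∎

The same construction produces exceptional trajectories for any number of windows.

*Proof of Theorem 2.* Among the first $|O|+1$ blocks of $|O|+1$ positive lags, one block $\{s,\dots,s+|O|\}$ contains no measured lag. It satisfies $s\le|O|(|O|+1)+1\le T_1$. We may increase $L$ so that $L>s+|O|$.

Consider only the equations and measurements at lags $\ell\ge s$, and let $V$ be a closed maximizer for this problem. We claim that $s\notin V$. Otherwise, by Lemma 1, the run starting at $s$ has some length $a\le|O|$. Deleting it removes $da$ equations and at least $d(a+1)$ unknowns, namely those at lags $s,\dots,s+a$. This contradicts maximality.

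The preceding construction now gives $Y$ and $Y'$ at lags $\ell\ge s$, with equal data and $Y(s)\ne Y'(s)$. For generic Jacobians, $\rho$ is a submersion at $z'$, and $\Phi^{L-s}$ is a local diffeomorphism at $z$.

Extend both assignments to the lags $\ell<s$ with new values, all distinct except that $Y_c(\ell)=Y'_c(\ell)$ for $\ell\in O$. Since $d\ge2$, the arguments remain distinct, and we can again interpolate $F$. At these lags, prescribe zero Jacobians along $Y'$. Along $Y$, let the only nonzero entry be $\partial F_c/\partial U_1(\ell+T_1)=1$.

Consider the following map of pairs of initial states:

$$\Psi=\Big(\rho(z)-\rho(z'),\ \big(Y_c(\ell)-Y'_c(\ell)\big)_{\ell\in O,\ \ell<s}\Big).$$

It vanishes at the constructed pair. There the differential of its second part is $(\delta U_1(\ell+T_1))_\ell$. These variables are distinct coordinates of the state $z(L-s)$, so varying $z$ gives them arbitrary values. Varying $z'$ then adjusts the first part without affecting the second.

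Thus $D\Psi$ is surjective, and a nearby zero persists under small $C^1$ perturbations of $F$. It gives two trajectories with equal data and different $x(L)$. ∎

## VIII. Open problems

We have shown that a generic delayed map can be reconstructed from one variable in a dimension independent of its delays, and we have found the exact number of windows required. Several questions remain.

The first concerns economy. The window length $dW$ is sufficient, but we do not claim that it is minimal. Resonant delays identify lattice sites and lead to a different isoperimetric problem. Special coupling structures can need fewer windows, as the linear case shows.

The second concerns attractors. Theorem 1(a) covers Lebesgue-almost every trajectory at all times, and therefore every absolutely continuous invariant measure. It does not cover each singular invariant measure. Nor does it bound the sensitivity of the model to noise near the exceptional set.

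Finally, our proofs concern discrete time. For delay-differential equations, where windows are replaced by derivatives, the highest derivatives enter linearly. The isolated ambiguities of Sec. VII may then disappear. We expect the minimal number to be $W-1$ in that setting, but we have not proved it.
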